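\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\Sp{\mathrm{sp}}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Deformed operator means via a scalar iteration}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\medskip
\begin{abstract}
Hiai proved that, for operator means $\tau$ and $\sigma$ with $\sigma$ not the left trivial mean,
the equation $X=(X\sigma A)\tau(X\sigma B)$ has a unique positive invertible solution, and that
this solution is an operator mean of $A$ and $B$. We give a short proof of the whole theorem.
Existence, uniqueness and operator monotonicity are all read off, by functional calculus, from
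one iteration of positive numbers.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
Primary 47A64; Secondary 47A63, 47H07

\bigskip\noindent
{\it Key words and phrases:}
Operator mean, deformed mean, operator monotone function, fixed point, monotone iteration,
functional calculus
\end{abstract}

\section{Introduction}

By the theory of Kubo and Ando \cite{KA}, a mean of two positive operators on a Hilbert space is
encoded in a single positive operator monotone function on $(0,\infty)$. Means of more variables
have no such description, and they are often defined as solutions of fixed point equations.
Examples are the power means of Lim and P\'alfia \cite{LP} and the induced means of P\'alfia
\cite{Pa1,Pa2}. Hiai \cite{Hi} turned this into a general way of deforming one mean by another.
His main theorem \cite[Theorem 2.11]{Hi} concerns two operator means $\tau,\sigma$, where $\sigma$
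is not the left trivial mean. It states that the unique positive invertible solution of
$X=(X\sigma A)\tau(X\sigma B)$ defines an operator mean $A\tau_\sigma B$, whose representing
function is found by solving the same equation for numbers.

The proof in \cite{Hi} builds the operation first and reaches the function last, through six
lemmas. A solution is obtained by monotone iteration, and it is unique by a strict inequality for
the Thompson metric. A comparison principle then yields monotonicity and downward continuity,
which are extended to non-invertible operators. Finally the representing function is extracted by
repeating the argument with commuting projections from \cite{KA}. The later proofs for several
variables \cite[Theorem 2.1]{HSW} and for probability measures \cite[Theorem 3.1]{HL} treat
existence, uniqueness and monotonicity in the same way, and both papers refer to \cite{Hi} for the
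fact that $\tau_\sigma$ is a Kubo--Ando mean. When $\tau$ is a weighted arithmetic mean, the result
goes back to P\'alfia \cite{Pa1,Pa2}, who used contraction estimates for the Thompson metric and
Banach's fixed point theorem.

In this note we start from the function. After a congruence we may take $A=I$. An orbit that
starts at a multiple of $I$ then consists of functions of $B$, so it is governed by an iteration
of numbers, and its limit $f(B)$ is the same for every multiple. Any solution is trapped between
two such orbits, which proves uniqueness. The orbits increase with $B$, which proves that $f$ is
operator monotone. Thus we need no metric, no strict operator inequality, no comparison principle
and no argument with projections, and none of the axioms has to be checked for $\tau_\sigma$
itself. Besides the spectral theorem we use only the theorems of Kubo--Ando and L\"owner, on which
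the proof in \cite{Hi} also depends.

The ingredients are known ones. Iterations of means were related to their representing functions
already in \cite[Section 6]{KA}. The device of putting $A=I$ and iterating a fixed point map from
$I$ to identify a two-variable mean is, we believe, due to P\'alfia \cite{Pa1,Pa2}. Trapping
between a lower and an upper orbit is classical for order-preserving maps; see
\cite[Chapter 6]{Kr} and \cite[Lemma 4.3]{Li}. Our contribution is the observation that both
orbits can be computed with numbers, and that this alone proves the theorem.

Section 2 contains the complete proof. In Section 3 we show that the same argument gives norm
convergence of the iteration from any starting point, with the comparison principle of \cite{Hi}
as a consequence. Section 4 comments on the scope of the method.

\section{Main theorem}

Let $\cH$ be a separable Hilbert space of infinite dimension. We write $B(\cH)^+$ for the set of
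bounded positive operators on $\cH$ and $B(\cH)^{++}$ for the set of invertible ones. An
\emph{operator mean} is a binary operation $\sigma$ on $B(\cH)^+$ that is non-decreasing in each
variable, is strongly continuous along decreasing sequences, and satisfies $I\sigma I=I$ and
$C(A\sigma B)C\le(CAC)\sigma(CBC)$ for $A,B,C\in B(\cH)^+$. Applying the last inequality to both
$C$ and $C^{-1}$ gives
\begin{align}\label{congruence}
C(A\sigma B)C=(CAC)\sigma(CBC),\qquad C\in B(\cH)^{++}.
\end{align}
The left trivial mean is $A\mathfrak{l}B:=A$.

A real function $f$ on $(0,\infty)$ is \emph{operator monotone} if $S\le T$ implies
$f(S)\le f(T)$ for positive definite matrices of every size. Since $\dim\cH=\infty$, it suffices
to have this implication on $B(\cH)^{++}$. We use three standard facts.
\begin{itemize}
\item[(A)] \emph{L\"owner's theorem} (\cite{Lo}, see also \cite[Chapter V]{Bh}). Every operator
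monotone function on $(0,\infty)$ is real analytic. In particular it is continuous, and it is
strictly increasing unless it is constant.
\item[(B)] \emph{The Kubo--Ando theorem} \cite{KA}. The formulas
\begin{align}
A\sigma B&=A^{1/2}f_\sigma(A^{-1/2}BA^{-1/2})A^{1/2},&&A,B\in B(\cH)^{++},\label{represent}\\
A\sigma B&=\lim_{\eps\searrow0}(A+\eps I)\sigma(B+\eps I)\quad\mbox{(strongly)},
&&A,B\in B(\cH)^+,\label{extend}
\end{align}
give a bijection between the operator means $\sigma$ and the operator monotone functions
$f_\sigma:(0,\infty)\to(0,\infty)$ with $f_\sigma(1)=1$. One calls $f_\sigma$ the
\emph{representing function} of $\sigma$.
\item[(C)] \emph{The spectral theorem.} For $T\in B(\cH)^{++}$ with spectrum $\Sp(T)$ and spectral
measure $E$, the map $u\mapsto u(T)=\int u(t)\,dE(t)$ is a unital $*$-homomorphism on the bounded
Borel functions on $\Sp(T)$, and $g(u(T))=(g\circ u)(T)$ when $g$ is continuous on the closure of
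the range of $u$. If $u_k\to u$ pointwise and the $u_k$ are uniformly bounded, then
$u_k(T)\to u(T)$ strongly.
\end{itemize}

For numbers $x,y>0$ we put $x\sigma y:=xf_\sigma(y/x)$, so that $(xI)\sigma(yI)=(x\sigma y)I$.
This function of $(x,y)$ is continuous, positively homogeneous and non-decreasing in each
variable. Since $x\sigma x=x$, its value lies between $x$ and $y$.

Fix operator means $\tau$ and $\sigma$ with $\sigma\ne\mathfrak{l}$. Then $f_\sigma$ is not
constant, so it is strictly increasing by (A). For $A,B\in B(\cH)^{++}$ the equation to be solved
is
\begin{align}\label{equation}
X=(X\sigma A)\tau(X\sigma B),\qquad X\in B(\cH)^{++}.
\end{align}
Its numerical version is $x=\ffi_t(x)$, where
\begin{align*}
\ffi_t(x):=(x\sigma1)\tau(x\sigma t),\qquad x,t>0.
\end{align*}
A superscript $k$ on a map will denote its $k$th iterate.

\begin{example}\rm
For the weighted geometric means $f_\tau(t)=t^\alpha$ and $f_\sigma(t)=t^r$, where
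$0\le\alpha\le1$ and $0<r\le1$, we have $\ffi_t(x)=x^{1-r}t^{\alpha r}$. Hence
$\ffi_t^k(c)=t^\alpha(c/t^\alpha)^{(1-r)^k}$ tends to $t^\alpha$, whatever $c>0$ is.
\end{example}

Our only lemma says that the limit is independent of $c$ in general.

\begin{lemma}\label{L-scalar}
For each $t>0$ the map $\ffi_t$ has exactly one fixed point $f(t)$ in $(0,\infty)$. For every
$c>0$ the sequence $\ffi_t^k(c)$ stays in the interval $[\min\{1,t,c\},\max\{1,t,c\}]$ and
converges to $f(t)$.
\end{lemma}

\begin{proof}
The map $\ffi_t$ is continuous and non-decreasing. It sends the stated interval into itself,
because a mean of two numbers lies between them. Hence the sequence $\ffi_t^k(c)$ is monotone,
stays in the interval, and converges to a fixed point.

By homogeneity,
\begin{align}\label{ratio}
\ffi_t(x)/x=f_\sigma(1/x)\,\tau\,f_\sigma(t/x).
\end{align}
Let $0<x<y$. As $f_\sigma$ is strictly increasing, there is a $\lambda>1$ with
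$f_\sigma(1/x)\ge\lambda f_\sigma(1/y)$ and $f_\sigma(t/x)\ge\lambda f_\sigma(t/y)$. Then
$\ffi_t(x)/x\ge\lambda\,\ffi_t(y)/y$, so $x$ and $y$ cannot both be fixed points.
\end{proof}

\begin{thm}[Hiai \cite{Hi}]\label{T-main}
Suppose that $\tau,\sigma$ are operator means and $\sigma\ne\mathfrak{l}$. For all
$A,B\in B(\cH)^{++}$, equation \eqref{equation} has exactly one solution, denoted by
$A\tau_\sigma B$. For all $A,B\in B(\cH)^+$ the strong limit
$\lim_{\eps\searrow0}(A+\eps I)\tau_\sigma(B+\eps I)$ exists, and it extends $\tau_\sigma$ to an
operator mean. For each $t>0$, the value $f_{\tau_\sigma}(t)$ is the only $x>0$ satisfying
\begin{align}\label{scalar-eq}
(x\sigma1)\tau(x\sigma t)=x,\quad\mbox{or equivalently,}\quad
f_\sigma(1/x)f_\tau\biggl(\frac{f_\sigma(t/x)}{f_\sigma(1/x)}\biggr)=1.
\end{align}
\end{thm}

\begin{proof}
Let $f$ be the function of Lemma \ref{L-scalar}. For $T,X\in B(\cH)^{++}$ put
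\begin{align*}
F_T(X):=(X\sigma I)\tau(X\sigma T)\in B(\cH)^{++},
\end{align*}
which is non-decreasing in both $X$ and $T$. Let $E$ be the spectral measure of $T$. If $u,v$ are
Borel functions on $\Sp(T)$ lying between two positive constants, then \eqref{represent} and (C)
give $u(T)\sigma v(T)=\int u(t)\sigma v(t)\,dE(t)$, and likewise for $\tau$. Therefore
\begin{align}\label{calculus}
F_T(u(T))=\int\ffi_t(u(t))\,dE(t).
\end{align}
Let $c>0$. By Lemma \ref{L-scalar}, the continuous functions $t\mapsto\ffi_t^k(c)$ converge
pointwise to $f$, and on $\Sp(T)$ they lie between two positive constants independent of $k$. So
$f$ is a Borel function with the same bounds, $f(T)\in B(\cH)^{++}$, and \eqref{calculus} and (C)
yield
\begin{align}\label{limit}
F_T^k(cI)=\int\ffi_t^k(c)\,dE(t)\ \longrightarrow\ f(T)\quad\mbox{strongly, for every $c>0$}.
\end{align}

\emph{Existence.}\enspace
Taking $u=f$ in \eqref{calculus} gives $F_T(f(T))=f(T)$.

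\emph{Uniqueness.}\enspace
Let $X\in B(\cH)^{++}$ satisfy $F_T(X)=X$, and choose $a,b>0$ with $aI\le X\le bI$. Then
$F_T^k(aI)\le X\le F_T^k(bI)$ for all $k$, so $X=f(T)$ by \eqref{limit}.

\emph{Operator monotonicity.}\enspace
If $S\le T$ in $B(\cH)^{++}$, then $F_S^k(I)\le F_T^k(I)$ by induction on $k$, so $f(S)\le f(T)$
by \eqref{limit}.

Since $\ffi_1(1)=1$, we also have $f(1)=1$. By (B), $f$ is the representing function of an
operator mean $m$. Now let $A,B\in B(\cH)^{++}$ and $T:=A^{-1/2}BA^{-1/2}$. By \eqref{congruence},
$X$ solves \eqref{equation} if and only if $A^{-1/2}XA^{-1/2}$ is a fixed point of $F_T$, that is,
if and only if
\begin{align*}
X=A^{1/2}f(T)A^{1/2}=A\,m\,B.
\end{align*}
Thus $\tau_\sigma$ is well defined and agrees with $m$ on invertible operators. By \eqref{extend}
for $m$, the limit in the statement exists and equals $A\,m\,B$ for all $A,B\in B(\cH)^+$. Hence
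$\tau_\sigma=m$ and $f_{\tau_\sigma}=f$. The last assertion is the definition of $f$, the two
equations in \eqref{scalar-eq} being equivalent by \eqref{ratio}.
\end{proof}

\begin{remark}\rm
The two occurrences of $\sigma$ in \eqref{equation} need not be the same mean. For
$\sigma_1,\sigma_2\ne\mathfrak{l}$ put $\ffi_t(x):=(x\sigma_11)\tau(x\sigma_2t)$ and
$F_T(X):=(X\sigma_1I)\tau(X\sigma_2T)$. The right-hand side of \eqref{ratio} becomes
$f_{\sigma_1}(1/x)\,\tau\,f_{\sigma_2}(t/x)$, and both proofs go through unchanged. So the unique
solution of $X=(X\sigma_1A)\tau(X\sigma_2B)$ is an operator mean too, as stated in
\cite[Remark 2.12]{Hi}.
\end{remark}

\section{Further properties}

Part (2) of the next proposition is the comparison principle \cite[Lemma 2.7]{Hi}. It was not
needed above, but it is the form in which deformed means are often used (see \cite{HSW}), so we
show how to recover it.

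\begin{prop}
Let $\tau,\sigma$ be as in Theorem \ref{T-main}. For $A,B\in B(\cH)^{++}$ define
$F(X):=(X\sigma A)\tau(X\sigma B)$. Then the following hold for every $X\in B(\cH)^{++}$:
\begin{itemize}
\item[(1)] $F^k(X)\to A\tau_\sigma B$ in the operator norm.
\item[(2)] $X\le F(X)$ implies $X\le A\tau_\sigma B$, and $X\ge F(X)$ implies
$X\ge A\tau_\sigma B$.
\end{itemize}
\end{prop}

\begin{proof}
(1)\enspace
By \eqref{congruence} we may assume that $A=I$ and $B=T$, so that $F=F_T$. Choose
$0<a\le1\le b$ with $aI\le T\le bI$ and $aI\le X\le bI$. For $t\in[a,b]$ the map $\ffi_t$ sends
$[a,b]$ into itself, so $\ffi_t^k(a)$ increases to $f(t)$ and $\ffi_t^k(b)$ decreases to $f(t)$.
The function $f$ is continuous by (A), so by Dini's theorem both limits are uniform in
$t\in[a,b]$. Hence the outer terms of
\begin{align*}
F_T^k(aI)-f(T)\le F_T^k(X)-f(T)\le F_T^k(bI)-f(T)
\end{align*}
tend to $0$ in norm, and so does the middle term.

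(2)\enspace
If $X\le F(X)$, then $X\le F^k(X)$ for all $k$, and (1) gives $X\le A\tau_\sigma B$. Reversing the
inequalities proves the other implication.
\end{proof}

\section{Final remark}

Our proof depends on the fact that a congruence turns any pair $(A,B)$ of positive invertible
operators into a commuting pair $(I,T)$. Three or more operators cannot in general be made to
commute in this way. The method therefore does not replace the Thompson metric arguments for
deformed means of $n\ge3$ variables in \cite[Section 4]{Hi} and \cite{HSW}, or for means of
probability measures in \cite{HL}.

\end{document}
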